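# A short proof of the classification of distance one surgeries from L(3,1) to L(n,1)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lidman, Moore and Vazquez determined which lens spaces $L(n,1)$ arise by distance one surgery on a knot in $L(3,1)$. We give a short proof. The surgery exact triangle shows that the sharp spin$^c$ structures on a negative definite 2-handle cobordism between L-spaces come in intervals. Donaldson's theorem then reduces the classification to asking when a set of at most four integers is an interval.

## 1. Introduction

Let $L(p,q)$ be the oriented manifold obtained by $p/q$-surgery on the unknot, so that $L(-n,1)=-L(n,1)$. A surgery has *distance one* if its slope meets the meridian once, that is, if it comes from attaching a 2-handle.

**Theorem** (Lidman–Moore–Vazquez [LMV, Theorem 1.1]). *The lens space $L(n,1)$ is obtained by a distance one surgery along a knot in $L(3,1)$ if and only if $n\in\{-6,\pm1,\pm2,3,4,7\}$.*

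### Previous proofs

The proof in [LMV] derives $d$-invariant surgery formulas for homologically essential knots from the knot Floer mapping cone. It combines them with the Ni–Wu formula, Lin's $\mathrm{Pin}(2)$-monopole Floer homology, and linking form obstructions. It then computes $d$-invariants of lens spaces and solves quadratic Diophantine equations, in cases determined by the sign, parity and residue mod 3 of $n$.

Wu and Yang extended this method [WY1, WY2]. The strongest result I know is in [WY2], which classifies distance one surgeries between all $L(m,1)$ and $L(n,1)$ with $mn\ne0$, apart from four pairs. It also uses the mapping cone and a case analysis, together with the Casson–Walker invariant. I know of no earlier proof of the Theorem that avoids the mapping cone.

### What is new

The statement is not new, but the proof is. It uses Donaldson's theorem and three foundational facts about Heegaard Floer homology, stated in Section 2. It uses no knot Floer homology, mapping cone, monopole Floer homology or Casson–Walker invariant, and it computes no $d$-invariant of a lens space. Null-homologous and essential knots are treated together, as are even and odd $n$. No result of [LMV], [WY1] or [WY2] is used.

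The new ingredients are the interval lemma (Lemma 1), proved directly from the exact triangle, and its lattice form (Lemma 3).

Several ideas are borrowed.

- Capping off with sharp 4-manifolds and applying Donaldson's theorem is Greene's strategy [G]. For knots in $S^3$, Lemma 3 is his changemaker condition, which he obtained using knot Floer homology.
- For sufficiently negative framings, statements like Lemma 1 are familiar from the theory of $\tau$-invariants; see [HR].
- Comparing the exact triangle with a blow-up is a device of Ozsváth and Szabó; see [OS3, §3].

## 2. Standard tools

Singular (co)homology has coefficients in $\mathbb Z$, and Floer homology has coefficients in $\mathbb F=\mathbb Z/2$. A rational homology sphere $Y$ always satisfies $\dim\widehat{HF}(Y)\ge |H_1(Y)|$. It is an *L-space* if equality holds, and then $\widehat{HF}(Y)$ is the $\mathbb F$-vector space with basis $\mathrm{Spin}^c(Y)$. Lens spaces are L-spaces.

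Call a smooth, compact, connected, oriented 4-manifold $V$ *negative* if $b_1(V)=0$, its intersection form is negative definite, and all its boundary components are rational homology spheres. For $\mathfrak s\in\mathrm{Spin}^c(V)$ put
$$\delta(\mathfrak s)=4\,d(\partial V,\mathfrak s|_{\partial V})-c_1(\mathfrak s)^2-b_2(V).$$
Here $d$ is the Ozsváth–Szabó correction term, summed over the boundary components. It changes sign with the orientation and is additive under connected sum [OS1, §4]. Call $\mathfrak s$ *sharp* if $\delta(\mathfrak s)=0$. By definiteness, only finitely many $\mathfrak s$ are sharp.

**(A) The inequality** [OS1, Theorem 9.6]. *If $V$ is negative, then $\delta(\mathfrak s)\geq 0$ for all $\mathfrak s$.*

The cited statement is for connected boundary. The general case follows by removing a ball, or by drilling out arcs that join the boundary components.

Suppose two negative manifolds are glued along a boundary component. A spin$^c$ structure on the union is the same as a pair of structures that agree on that component, and $\delta$ is additive. So (A) gives:

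**Gluing rule.** *A structure on the union is sharp if and only if both of its restrictions are sharp.*

Now let $W:Y\to Y'$ be a negative cobordism between L-spaces. For $\mathfrak s\in\mathrm{Spin}^c(W)$, define $[\mathfrak s]\in\widehat{HF}(Y')$ to be the basis vector $\mathfrak s|_{Y'}$ if $\mathfrak s$ is sharp, and $0$ otherwise.

**(B) The cobordism map.** *If $W$ consists of one 2-handle, the induced map $\widehat{HF}(Y)\to\widehat{HF}(Y')$ is*
$$\mathfrak t\longmapsto\sum_{\mathfrak s|_Y=\mathfrak t}[\mathfrak s].$$

Indeed, each $\mathfrak s$ induces an isomorphism on $HF^\infty$ [OS1, Proposition 9.4], of degree $(c_1(\mathfrak s)^2+1)/4$ [OS4, Theorem 7.1]. In each spin$^c$ structure on an L-space, $HF^+$ is a quotient of $HF^\infty$, and $\widehat{HF}$ is its lowest graded piece, in degree $d$. So $\mathfrak s$ induces a nonzero map on $\widehat{HF}$ exactly when the degrees match, that is, when $\delta(\mathfrak s)=0$.

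**(C) The exact triangle** [OS2, §9], [OS3, §§2, 4]. *Let $K\subset Y$ be a knot with meridian $\mu$ and framing $\lambda$. Then*
$$\widehat{HF}(Y)\xrightarrow{\ F\ }\widehat{HF}(Y_{\lambda-\mu}(K))\xrightarrow{\ G\ }\widehat{HF}(Y_\lambda(K))$$
*is exact. Here $F$ is induced by the 2-handle along $K$ with framing $\lambda-\mu$, and $G$ by a further 2-handle along a $(-1)$-framed meridian of $K$.*

**(D) Donaldson's theorem** [D]. *A closed negative 4-manifold has intersection form $-\mathbb Z^N$.*

When we speak of the *lattice* of a negative manifold, we reverse the sign of the form. Suppose $Z$ is closed and negative with $H_1(Z)=0$. Choose any orthonormal basis $e_1,\dots,e_N$ of the lattice $H^2(Z)=H_2(Z)$. The map $c_1$ identifies $\mathrm{Spin}^c(Z)$ with the vectors whose coordinates are all odd, and the sharp structures correspond to $\{\pm1\}^N$. So the sharp structures on $Z$ are exactly
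$$\mathfrak z+x,\qquad x\in\{0,1\}^N,\qquad\text{where } c_1(\mathfrak z)=(-1,\dots,-1).\tag{1}$$

## 3. The interval lemma

Let $W:Y\to Y'$ be a negative cobordism consisting of one 2-handle. Since $H^1(Y)=0$, the kernel of $H^2(W)\to H^2(Y)$ is $H^2(W,Y)\cong\mathbb Z$. Let $m$ be a generator. The kernel of restriction to $Y'$ is infinite cyclic for the same reason.

An *interval* is a set of consecutive integers, possibly empty.

**Lemma 1.** *Suppose $Y$ and $Y'$ are L-spaces. Fix $\mathfrak s_0\in\mathrm{Spin}^c(W)$ and put $\mathfrak s_r=\mathfrak s_0+rm$. Then $\{r\in\mathbb Z:\mathfrak s_r\text{ is sharp}\}$ is an interval.*

*Proof.* Let $W$ be given by the framed knot $(K,\lambda)$, and let $V:Y\to Y''$ and $V':Y''\to Y'$ be the two cobordisms in (C). Sliding $K$ over its $(-1)$-framed meridian shows that
$$V\cup V'\cong W\,\#\,\overline{\mathbb{CP}}{}^2 .$$

Let $f\in\mathbb Q$ be the linking number of $K$ with $\lambda$. Since $W$ is negative, $f<0$, and $|H_1(Y')|=|f|\,|H_1(Y)|$. The corresponding number for $V$ is $f-1$, so
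$$|H_1(Y'')|=|H_1(Y)|+|H_1(Y')|.$$
By (C), $Y''$ is therefore an L-space. Both $V$ and $V'$ are negative, so (B) computes $F$ and $G$.

*Step 1: a formula for $G$.* Let $E$ be Poincaré dual to the exceptional sphere. A spin$^c$ structure on $W\#\overline{\mathbb{CP}}{}^2$ consists of a structure $\mathfrak s$ on $W$ and a structure on $\overline{\mathbb{CP}}{}^2$ with $c_1=qE$, where $q$ is odd. It has $\delta=\delta(\mathfrak s)+q^2-1$. Write $\mathfrak s^\pm$ for the two structures with $q=\pm1$. The sharp structures are then the $\mathfrak s^\pm$ with $\mathfrak s$ sharp.

Relative to $Y$, the core of the handle of $V$ is homologous to the core of the handle of $W$ plus or minus the exceptional sphere. So, for a suitable sign of $E$, the classes $E$ and $m$ restrict to the same generator of $H^2(V,Y)$. We call this generator $m$ as well. Since $\mathfrak s_{r-1}^+=\mathfrak s_{r-1}^-+E$ and $\mathfrak s_r^-=\mathfrak s_{r-1}^-+m$, we can define
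$$\mathfrak a_r=\mathfrak s_{r-1}^+|_V=\mathfrak s_r^-|_V,\qquad\text{and then}\qquad \mathfrak a_r=\mathfrak a_0+rm .$$

Each $\mathfrak a_r$ restricts to $\mathfrak t=\mathfrak s_0|_Y$, and the $\mathfrak s_r$ are all the extensions of $\mathfrak t$ to $W$. Hence the only extensions of $\mathfrak a_r$ to $V\cup V'$ that can be sharp are $\mathfrak s_{r-1}^+$ and $\mathfrak s_r^-$. By (B) and the gluing rule,
$$G[\mathfrak a_r]=[\mathfrak s_{r-1}]+[\mathfrak s_r].\tag{2}$$

Suppose now, for a contradiction, that $i<j<k$, that $\mathfrak s_i$ and $\mathfrak s_k$ are sharp, and that $\mathfrak s_j$ is not. By the gluing rule, $\mathfrak a_i,\mathfrak a_{i+1},\mathfrak a_k,\mathfrak a_{k+1}$ are sharp.

*Step 2: for $l\in\{i+1,k\}$, no other sharp structure on $V$ agrees with $\mathfrak a_l$ on $Y''$.* Suppose that $\mathfrak a_l+\eta$ is sharp, where $\eta\ne0$ and $\eta|_{Y''}=0$. Both $m$ and $\eta$ have infinite order, and $H^2(V;\mathbb Q)$ is one-dimensional and definite. So $m\cdot\eta\neq0$. Consider
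$$h(r)=\delta(\mathfrak a_r+\eta)-\delta(\mathfrak a_r).$$
The correction terms of $Y''$ cancel in this difference, and those of $Y$ do not depend on $r$. Expanding $c_1^2$ gives
$$h(r)=h(0)-8r\,(m\cdot\eta).$$
Thus $h$ is a nonconstant affine function with $h(l)=0$. But $i<l<k+1$, and (A) gives $h(i)\ge0$ and $h(k+1)\ge0$. This is impossible.

*Step 3: exactness.* Consider the finite sum $y=\sum_{r\le j}[\mathfrak a_r]$. By (2), $G(y)$ telescopes to $[\mathfrak s_j]=0$. So $y=F(\xi)$ for some $\xi\in\widehat{HF}(Y)$.

By (B) and Step 2, the basis vectors $[\mathfrak a_{i+1}]$ and $[\mathfrak a_k]$ have the same coefficient in $F(\xi)$, namely the coefficient of $\mathfrak t$ in $\xi$. By Step 2 again, their coefficients in $y$ are $1$ and $0$, because $i+1\le j<k$. This is a contradiction. ∎

## 4. The lattice form of the lemma

A *cap* is a negative 4-manifold $X$ with $H_1(X)=0$ such that $\partial X$ is an L-space and every spin$^c$ structure on $\partial X$ has a sharp extension to $X$.

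Let $A_{p-1}\subset\mathbb Z^p$ be the lattice of vectors with coordinate sum zero. It has determinant $p$. It has the basis $e_i-e_{i+1}$ of vectors of norm 2, in which consecutive vectors are not orthogonal.

**Lemma 2.** *For each $p\ge1$ there are caps $X_p$ and $X_{-p}$ with $\partial X_{\pm p}=L(\pm p,1)$. The lattice of $X_p$ is $A_{p-1}$, and the lattice of $X_{-p}$ is generated by one vector of norm $p$.*

*Proof.* In $\#^p\overline{\mathbb{CP}}{}^2$, tube the exceptional spheres together to get a sphere $S$ in the class $e_1+\dots+e_p$. Let $X_{-p}$ be a tubular neighbourhood of $S$, and let $X_p$ be the closure of its complement. The boundaries, and the homology of $X_{-p}$, are as claimed. In the exact sequence
$$0\to H_2(X_p)\to\mathbb Z^p\xrightarrow{\ \cdot S\ }\mathbb Z\to H_1(X_p)\to0,$$
the middle map is the coordinate sum. So $H_2(X_p)=A_{p-1}$ and $H_1(X_p)=0$.

The restriction map $\mathbb Z^p\to H^2(\partial X_{-p})=\mathbb Z/p$ is the coordinate sum mod $p$, which takes every value on $\{0,1\}^p$. So every structure on the common boundary extends to one of the sharp structures (1). By the gluing rule, it has a sharp extension to each side. ∎

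Let $W:Y\to Y'$ be as in Lemma 1. Let $X$ and $X'$ be caps with $\partial X=Y$ and $\partial X'=-Y'$. Then $Z=X\cup W\cup X'$ is closed and negative, with $H_1(Z)=0$. Its lattice $\mathbb Z^N$ contains $P=H_2(X)$ and $P'=H_2(X')$ as orthogonal sublattices, and
$$N=\operatorname{rank}P+\operatorname{rank}P'+1 .$$

**Lemma 3.** *There is a surjective homomorphism $\varphi:P^\perp\to\mathbb Z$ with kernel $P'$ and the following property. In any orthonormal basis, and for every $x\in\{0,1\}^N$, the set*
$$I(x)=\{\varphi(y-x)\ :\ y\in\{0,1\}^N,\ y-x\in P^\perp\}$$
*is an interval.*

*Proof.* Since $H^2(X)=\mathrm{Hom}(P,\mathbb Z)$, the kernel of $H^2(Z)\to H^2(X)$ is $P^\perp$. By excision and duality, the exact sequence of the pair $(Z,X\cup W)$ reads
$$H_2(X')\to H^2(Z)\to H^2(X\cup W)\to H_1(X')=0 .$$
So restriction identifies $P^\perp/P'$ with
$$\ker\big(H^2(X\cup W)\to H^2(X)\big)=H^2(X\cup W,X)=H^2(W,Y)=\mathbb Zm .$$
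Define $\varphi$ by $w|_W=\varphi(w)\,m$.

Put $\mathfrak s_0=(\mathfrak z+x)|_W$. By Lemma 1, it suffices to show that $I(x)=\{r:\mathfrak s_r\text{ is sharp}\}$. If $r=\varphi(y-x)\in I(x)$, then $\mathfrak s_r=(\mathfrak z+y)|_W$ is sharp by the gluing rule.

Conversely, suppose $\mathfrak s_r$ is sharp. Glue it to $(\mathfrak z+x)|_X$ and to a sharp extension of $\mathfrak s_r|_{Y'}$ over $X'$. The result is sharp, so by (1) it equals $\mathfrak z+y$ for some $y\in\{0,1\}^N$. The class $y-x$ restricts to $0$ on $X$ and to $rm$ on $W$. Hence $r\in I(x)$. ∎

## 5. Proof of the Theorem

### Necessity

Let $W:L(3,1)\to L(n,1)$ be the 2-handle cobordism of a distance one surgery.

First, $n\neq0$. Indeed, $H_1(L(n,1))$ is presented by a linking matrix $\begin{pmatrix}3&\ell\\ \ell&c\end{pmatrix}$. If $3c-\ell^2=0$, then $3$ divides both $\ell$ and $c$, and the group is not cyclic.

So either $W$ or $-W$ is negative. Write $u=e_1+e_2+e_3$.

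**Case 1: $-W$ is negative.** Apply Lemma 3 to $-W:L(-3,1)\to L(-n,1)$, with $X=X_{-3}$ and $X'=X_n$. The lattice $P$ is generated by a vector of norm 3, so we may choose the basis with $P=\mathbb Zu$. Then
$$P^\perp=A_2\oplus\mathbb Z^{N-3}.$$

*Suppose $n>0$.* Then $P'\cong A_{n-1}$ and $N=n+1$. Each vector of norm 2 in $P^\perp$ lies in one of the two summands. Consecutive basis vectors of $P'$ are not orthogonal, so all of $P'$ lies in one summand. The second summand has rank only $n-2$, so $P'\subset A_2$. Hence $n\in\{1,2,3\}$.

*Suppose $n<0$.* Then $N=3$, and $P'=\ker\varphi$ is generated by a vector of norm $|n|$. The set
$$I(e_1)=\{0,\ \varphi(e_2-e_1),\ \varphi(e_3-e_1)\}$$
is an interval. So either two of these numbers coincide, or they are three consecutive integers in some order. After permuting the coordinates, $\ker\varphi$ therefore contains $e_1-e_2$ or $e_1-2e_2+e_3$. That vector is primitive, so it generates $P'$. Hence $n\in\{-2,-6\}$.

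**Case 2: $W$ is negative.** Apply Lemma 3 with $X=X_3$ and $X'=X_{-n}$. The lattice $P\cong A_2$ is generated by two vectors of norm 2 with product $-1$. We may choose the basis so that they are $e_1-e_2$ and $e_2-e_3$. Then
$$P^\perp=\mathbb Zu\oplus\mathbb Z^{N-3}.$$

*Suppose $n<0$.* Then $P'\cong A_{|n|-1}$ has rank $N-3$. It is generated by vectors of norm 2, so it lies in the summand $\mathbb Z^{N-3}$, with finite index. Since $P^\perp/P'\cong\mathbb Z$ is torsion-free, $P'=\mathbb Z^{N-3}$. Comparing determinants gives $n=-1$.

*Suppose $n>0$.* Then $N=4$. Put $a=\varphi(e_4)$ and $b=\varphi(u)$. These are coprime, since $\varphi$ is onto. So $P'=\ker\varphi$ is generated by $au-be_4$, and
$$n=3a^2+b^2 .$$
The sets
$$I(e_1)=\{0,a\}\qquad\text{and}\qquad I(0)=\{0,\,a,\,b,\,a+b\}$$
are intervals. The first gives $|a|\le1$. The second has at most four elements and has diameter $|a|+|b|$, so $|a|+|b|\le3$. By coprimality, $(|a|,|b|)$ is one of $(0,1)$, $(1,0)$, $(1,1)$, $(1,2)$. Hence $n\in\{1,3,4,7\}$.

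In every case $n\in\{-6,\pm1,\pm2,3,4,7\}$.

### Sufficiency

Let $T$ be the boundary of the unknot exterior, and write $(p,q)$ for the curve of slope $p/q$ on $T$. Then $L(3,1)$ is the filling along $(3,1)$.

Regard a curve $\gamma=(a,b)$ on $T$ as a knot in $L(3,1)$. Consider the two framings of $\gamma$ that differ by $\pm1$ from the framing given by $T$. These distance one surgeries amount to cutting along $T$ and regluing by the two Dehn twists about $\gamma$ [L]. So they give the fillings of the unknot exterior along
$$(3,1)\pm(a-3b)\,(a,b).$$

Recall that $L(p,q)\cong L(-p,-q)\cong L(p,q+p)$ as oriented manifolds. The following choices realize every value in the Theorem.

| $\gamma$ | sign | new filling curve | result |
|---|---|---|---|
| $(2,1)$ | $+$ | $(1,0)$ | $S^3=L(1,1)=L(-1,1)$ |
| $(1,0)$ | $-$ | $(2,1)$ | $L(2,1)=L(-2,1)$ |
| $(3,1)$ | $+$ | $(3,1)$ | $L(3,1)$ |
| $(1,0)$ | $+$ | $(4,1)$ | $L(4,1)$ |
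| $(2,-1)$ | $-$ | $(-7,6)$ | $L(7,-6)=L(7,1)$ |
| $(3,2)$ | $+$ | $(-6,-5)$ | $L(-6,-5)=L(-6,1)$ |

This completes the proof. ∎
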